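\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Endpoint multiplier theorems for symbols of bounded quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one-dimensional multipliers of bounded $2$-variation on dyadic
intervals locally map $L\log^{1/2}L(\log\log L)^8$ to $L^{1,\infty}$, and that at
least one power of $\log\log L$ is needed. Thus the endpoint theorem of Tao and
Wright extends to this critical class with a doubly logarithmic loss, while the
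lossless extension they conjectured is false. We also find the exact Lorentz
space endpoint for multipliers of bounded $s$-variation, $s>2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_m$ be the Fourier multiplier on $\R$ with bounded symbol $m$. We say that
$T_m$ \emph{locally maps} $X$ to $Y$ if $\|T_mf\|_{Y(K)}\le C_K\|f\|_X$ whenever
$f$ is supported in a compact set $K$. We consider two questions for very rough
symbols.
\begin{itemize}
\item Which Orlicz spaces does $T_m$ locally map to the Lorentz space $L^{1,q}$?
\item How does $T_m$ act on the Hardy space $H^1$?
\end{itemize}

Fix a smooth even $\eta$, supported in $\pm[1/2,2]$, with
$\sum_j\eta(2^{-j}\xi)=1$ for $\xi\ne0$.

\begin{definition}
The \emph{$s$-variation} of a function $g$ is the supremum of
$(\sum_i|g(\xi_{i+1})-g(\xi_i)|^s)^{1/s}$ over increasing sequences $(\xi_i)$. We
call $T_m$ a \emph{$V_s$ multiplier} if the \emph{frequency components}
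$\eta(\xi)m(2^j\xi)$, $j\in\Z$, have uniformly bounded $s$-variation.
\end{definition}

The class $V_1$ is that of Marcinkiewicz. Coifman, Rubio de Francia and Semmes
\cite{crs} showed that $V_s$ multipliers are bounded on $L^p$, $1<p<\infty$, when
$|\frac1p-\frac12|<\frac1s$; the largest of these classes to be bounded on every
such $L^p$ is $V_2$. Their proof uses the class $R_2$, whose frequency components
are averages of step functions with square summable heights. One has
$V_s\subset R_2\subset V_2$ for $s<2$.

Tao and Wright \cite{tw} proved that $R_2$ multipliers map $H^1$ to
$L^{1,\infty}$ and locally map $L\log^rL$ to $L^{1,q}$ for
$r\ge\frac12+\frac1q$, and that this range is sharp even for $V_1$. Their theorem
has since been extended to higher order lacunary sets \cite{bcpv}, to general
singular sets \cite{bcdfpv}, and to several parameters \cite{bp}. These extensions
work with analogues of $R_2$ or with smaller classes, and do not reach $V_2$. For
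$V_2$ the only endpoint bound we know of is the one recorded in \cite[\S8]{tw},
from $L\log^CL$ to $L^1$ for some large $C$. It is conjectured there that $V_2$
multipliers map $H^1$ and $L\log^{1/2}L$ locally to $L^{1,\infty}$, and symbols
with H\"older continuous components of order $\frac12$ are proposed as a model
case.

Our main result proves these bounds up to powers of $\log\log$. Let $\Delta_j$ be
a smooth Littlewood--Paley multiplier whose symbol is even, equals $1$ on
$\pm[2^{j-1},2^{j+1}]$, and is supported in $\pm[2^{j-2},2^{j+2}]$. Put
$Sf=(\sum_j|\Delta_jf|^2)^{1/2}$ and
\[
\Phi_\kappa(t)=\min(t,t^2)\,\log^\kappa(e+t)\,(\log\log(e^e+t))^8 .
\]

\begin{theorem}\label{main}
If $T_m$ is a $V_2$ multiplier, then for all $f\in L^2$ and $\alpha>0$
\[
|\{|T_mf|>\alpha\}|\lesssim\int\Phi_{1/2}\Big(\frac{|f|}\alpha\Big)
\qquad\text{and}\qquad
|\{|T_mf|>\alpha\}|\lesssim\int\Phi_0\Big(\frac{Sf}\alpha\Big).
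\]
\end{theorem}

\begin{corollary}\label{cor}
For $1\le q\le\infty$, $V_2$ multipliers locally map
$L\log^{\frac12+\frac1q}L(\log\log L)^8$ to $L^{1,q}$. In particular they locally
map $L\log^rL$ to $L^{1,q}$ whenever $r>\frac12+\frac1q$. Their $L^p$ operator
norms are $O(p_*^{3/2}\log^8p_*)$, where $p_*=\max(p,p')$.
\end{corollary}

The exponents $\frac12+\frac1q$ and $\frac32$ cannot be lowered, by \cite{tw}.
Nor can the double logarithm be removed: the conjecture fails already in its model
case.

\begin{theorem}\label{neg}
Among the multipliers whose frequency components are uniformly H\"older continuous
of order $\frac12$, there is one which does not map $H^1$ to $L^{1,\infty}$. There
is also one which does not locally map $L^\Psi$ to $L^{1,\infty}$ for any Young
function $\Psi$ with $\Psi(t)=o(t\log^{1/2}t\,\log\log t)$ as $t\to\infty$.
\end{theorem}

So the $V_2$ class locally maps $L\log^rL$ to $L^{1,\infty}$ if and only if
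$r>\frac12$. We do not know the best power of $\log\log L$, which lies between $1$
and $8$. We also leave open the case $r=\frac12+\frac1q$ with $q<\infty$.

For $s>2$ the endpoint problem, also raised in \cite[\S8]{tw}, has an exact
answer. The failure of the strong type bound on $L^p$ was shown by Kr\'ol
\cite{krol}.

\begin{theorem}\label{vs}
Let $2<s<\infty$ and $\frac1p=\frac12+\frac1s$. Every $V_s$ multiplier maps
$L^{p,1}$ to $L^{p,\infty}$. There is a $V_s$ multiplier which maps $L^{p,a}$ to
$L^{p,b}$ for no other pair $1\le a,b\le\infty$.
\end{theorem}

As in \cite{crs}, we split a $V_2$ symbol into levels, the $k$th having about
$4^k$ singularities and height $2^{-k}$. For a function of height $2^n$ about $n$
levels matter, and the difficulty is to avoid losing a power of $n$ in adding
them. We show that, at a given point, a piece of the symbol is negligible unless
its scales are interlaced with the Calder\'on--Zygmund stopping scales of the
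function at that point. The remaining pieces overlap only $(\log n)^{O(1)}$ times
in phase space, outside a set that does not depend on the symbol. The division of
these pieces into layers of disjoint tiles goes back to Fefferman \cite{fef}.
Carleson packing is used for a similar purpose by Krause and Lacey \cite{kl}, and
doubly logarithmic losses arise from stopping times in \cite{stw}.

Theorem \ref{neg} is proved in Section \ref{s-neg}. Section \ref{s-heat} contains
a weighted square function estimate, which accounts for the factor $\log^{1/2}L$.
In Section \ref{s-main} we reduce Theorem \ref{main} to a weighted $L^2$
inequality. That inequality is proved in Sections \ref{s-exc}--\ref{s-proof},
apart from a counting lemma left to the Appendix. Section \ref{s-vs} treats $s>2$.

\section{Notation}

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the variation norm
of the symbol and on $q$ and $s$. The uncentred Hardy--Littlewood maximal operator
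is $M$. An interval $W$ has centre $c_W$ and concentric dilates $\lambda W$; if it
is dyadic, its parent is $\hat W$. We use the weights
\[
\phi(x)=\exp(-(1+x^2)^{1/6}),\qquad\phi_r(x)=r\phi(rx),
\]
and note that
\begin{equation}\label{slow}
\phi(x+y)\lesssim e^{|y|^{1/3}}\phi(x).
\end{equation}

A function $\psi$ is \emph{smooth at scale $r$} if
$|\psi^{(a)}|\le C^{a+1}(a!)^2r^{-a}$ for all $a\ge0$. This Gevrey class contains
cutoff functions, and is closed under products and under division by members
bounded away from zero. We take the symbol of $\Delta_j$ smooth at scale $2^j$. A
\emph{bump adapted to $W$} is a function supported in $2W$ and smooth at scale
$|W|$. Its convolution kernel is $e^{2\pi ic_Wx}|W|k(|W|x)$, where $k,k',k''$ are
$O(e^{-c|x|^{1/2}})$.

\begin{lemma}\label{single}
Let $\psi_W$ be bumps adapted to $N$ distinct dyadic intervals $W$ of length $r$.
For $1\le p\le2$,
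\[
\sum_W|T_{\psi_W}g(x)|^2\lesssim N^{\frac2p-1}\big(\phi_r*|g|^p(x)\big)^{2/p}.
\]
\end{lemma}

\begin{proof}
Take $r=1$ and $x=0$. The kernels divided by $\phi$ are uniformly bounded. Two
integrations by parts show that their inner products in $L^2(\phi)$ are
$O((1+\dist(W,W'))^{-2})$. So $g\mapsto(T_{\psi_W}g(0))_W$ maps $L^1(\phi)$ to
$\ell^\infty$ and $L^2(\phi)$ to $\ell^2$. Interpolate and apply H\"older's
inequality.
\end{proof}

\section{Negative results}\label{s-neg}

For a dyadic rational $x\ge0$, let $\rho(x)=\pm1$ according as the number of pairs
of adjacent ones in its binary expansion is even or odd. Then $\rho(2x)=\rho(x)$,
and
\begin{equation}\label{mult}
\rho(x+y)=\rho(x)\rho(y)\qquad\text{if }x\in2^{-v}\Z,\ 0\le y<2^{-v-1}.
\end{equation}
On the integers $\rho$ is the Rudin--Shapiro sequence, for which \cite{rudin}
\begin{equation}\label{rs}
\sup_\xi\Big|\sum_{0\le b<B}\rho(b)e^{-2\pi ib\xi}\Big|\lesssim B^{1/2}.
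\end{equation}
Fix a smooth real $\beta\ne0$ of mean zero, supported in
$[-\frac1{10},\frac1{10}]$, and set
\[
m_*(\xi)=\hat\beta(\xi)\sum_{b\ge1}\frac{\rho(b)}be^{-2\pi ib\xi}.
\]
By \eqref{rs} and summation by parts, the part $b\ge B$ of the series is
$O(B^{-1/2})$, and the part $b<B$ has derivative $O(B^{1/2})$. So the series is
H\"older continuous of order $\frac12$, and the $j$th frequency component of $m_*$
has H\"older norm $O(2^{-|j|})$. Hence $m_*$, and every sum
$\sum_{j\ge0}\pm m_*(2^{-j}\xi)$, belongs to the class in Theorem \ref{neg}.

Let $T_j$ have symbol $m_*(2^{-j}\xi)$. For large $N$ consider the measure
\[
\nu=\frac1N\sum_{v=1}^N2^{-v}\sum_{y\in2^{-v}\Z\cap[0,1)}\rho(y)\delta_y,
\]
which has total variation at most $1$. For $2N<j\le3N$ we have
$T_j\nu=\sum_{x\in2^{-j}\Z}c_j(x)\beta(2^j(\cdot-x))$, where
\[
c_j(x)=\frac1N\sum_{v=1}^N2^{-v}\sum_{y\in2^{-v}\Z\cap[0,1),\ y<x}
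\frac{\rho(y)\rho(x-y)}{x-y}.
\]

\begin{lemma}\label{big}
We have $|c_j(x)|\gtrsim\log N$ for at least half of the $x\in2^{-j}\Z\cap[0,1)$.
\end{lemma}

\begin{proof}
Give these $x$ the uniform probability measure. For fixed $v$, the terms with
$x-y\ge2^{-v-1}$ come from a discrete multiplier of size $O(2^{(v-j)/2})$. By
Plancherel's theorem they have $\ell^2$ norm
$O(2^j\cdot2^{(v-j)/2}\cdot N^{-1}2^{-v/2})$. Summing in $v$, we see that all such
terms together have mean square $O(1)$.

By \eqref{mult}, the other terms add up to $\rho(x)N^{-1}\sum_v2^{-v}/x_v$. Here
$x_v$ is the remainder of $x$ modulo $2^{-v}$, and the sum is over those $v$ with
$0<x_v<2^{-v-1}$. Let $a_0=\lfloor\frac12\log_2N\rfloor$, and let $X_v$ be the sum
of $2^a$ over those $1\le a\le a_0$ for which the binary digits $v+1,\dots,v+a$ of
$x$ all vanish. Unless $x\in2^{-N}\Z$, the last sum is at least
$\frac12\sum_vX_v$.

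Each $X_v$ has mean $a_0$ and is at most $2\sqrt N$, and $X_v,X_{v'}$ are
independent when $|v-v'|\ge a_0$. So $N^{-1}\sum_vX_v$ has mean $a_0$ and variance
$O(a_0^2N^{-1/2})$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{$V_2$ multipliers need not map $H^1$ to $L^{1,\infty}$}
Let $j=3N$ and $f=\nu*2^j\beta(2^j\cdot)$, so that $\|f\|_{H^1}\lesssim1$. Then
$T_jf=\sum_xc_j(x)(\beta*\beta)(2^j(\cdot-x))$, and the summands have disjoint
supports. Lemma \ref{big} gives $\|T_jf\|_{L^{1,\infty}}\gtrsim\log N$. By dilation
invariance, $T_{m_*}$ does not map $H^1$ to $L^{1,\infty}$.

\subsection{$V_2$ multipliers need not locally map $L\log^{1/2}L$ to
$L^{1,\infty}$}
Let $f_N$ be the convolution of $\nu$ with a smooth approximate identity of width
$\varepsilon8^{-N}$, where $\varepsilon$ is a small constant. Then $\|f_N\|_1\le1$
and $\|f_N\|_\infty\lesssim8^N$. Hence $\|f_N\|_{L^\Psi}=o(N^{1/2}\log N)$ for
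every $\Psi$ as in Theorem \ref{neg}.

For $2N<j\le3N$, the function $T_jf_N$ has the same form as $T_j\nu$, with $\beta$
replaced by a uniformly close function supported in $[-\frac15,\frac15]$. So
$|T_jf_N|\gtrsim\log N$ on a subset of $[-1,1]$ of measure $\gtrsim1$. Averaging in
$j$, we find that $(\sum_{j\ge0}|T_jf_N|^2)^{1/2}\gtrsim N^{1/2}\log N$ on a subset
of $[-1,1]$ of measure $\gtrsim1$.

Now take $m=\sum_{j\ge0}\pm m_*(2^{-j}\cdot)$ with independent random signs. By the
Paley--Zygmund inequality and Fubini's theorem,
$\|T_mf_N\|_{L^{1,\infty}([-1,1])}\gtrsim N^{1/2}\log N$ with probability bounded
below uniformly in $N$. Some choice of signs therefore gives this for infinitely
many $N$. Theorem \ref{neg} is proved.

\section{A weighted square function estimate}\label{s-heat}

The next lemma takes the place of the square function for $L\log^{1/2}L$
constructed in \cite{tw}. It is a variant of the inequalities of
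Chang--Wilson--Wolff and Wilson \cite{cww,wilson}, and its proof is the usual
Bellman function argument for the heat flow (compare \cite{bo}).

\begin{lemma}\label{heat}
For $r\in2^\Z$ let $\psi_r$ be smooth at scale $r$ and supported in
$r/16\le|\xi|\le16r$. If $u\ge0$ is bounded and $0<\theta<1$, then, with the
convention $0/0=0$,
\[
\sum_r\int\frac{|T_{\psi_r}g|^2}{(\phi_r*u)^\theta}\lesssim\frac1{1-\theta}
\int\frac{|g|^2}{u^\theta}.
\]
\end{lemma}

\begin{proof}
We may assume that $g\in L^2$ is real and, by monotone convergence, that $u$ is
bounded below. Let $a(x,\tau)$ and $b(x,\tau)$ be the heat extensions of $g$ and
$u$. With $Y=ab_x/b$ we have
\[
(\partial_x^2-\partial_\tau)(a^2b^{-\theta})
=b^{-\theta}\big(2a_x^2-4\theta a_xY+\theta(1+\theta)Y^2\big)
\ge(1-\theta)b^{-\theta}a_x^2 .
\]
Integration gives $(1-\theta)\iint a_x^2b^{-\theta}\,dx\,d\tau\le\int g^2u^{-\theta}$.

Let $r^{-2}\le\tau\le2r^{-2}$. Then $b(\cdot,\tau)\lesssim\phi_r*u$. Also
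$T_{\psi_r}g$ is the convolution of $r^{-1}a_x(\cdot,\tau)$ with a kernel that is
$O(re^{-c|rx|^{1/2}})$. By Cauchy--Schwarz and \eqref{slow}, the $r$th term of the
sum is $\lesssim r^{-2}\int a_x^2b^{-\theta}\,dx$. Average over these $\tau$ and sum
in $r$.
\end{proof}

\section{Positive results: the main estimate}\label{s-main}

Call a sequence $(m_j)_{j\in\Z}$ \emph{admissible} if each $m_j$ is supported in
$[2^{j-1},2^{j+1}]$ and has $2$-variation at most $1$. From now on $n$ is an
integer larger than a suitable absolute constant.

\begin{proposition}\label{key}
Let $F$ be integrable with $0\le F\le2^n$. There is a set $\Omega$, depending only
on $F$ and $n$, with $|\Omega|\lesssim(\log n)^4\int F$, such that
\begin{equation}\label{key-est}
\sum_j\int|T_{m_j}h|^2F\lesssim(\log n)^{10}\|h\|_2^2
\end{equation}
for every admissible sequence and every $h\in L^2$ vanishing on $\Omega$.
\end{proposition}

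\begin{proof}[Proof of Theorem \ref{main}]
By symmetry and homogeneity we may assume that $\alpha=1$ and $m=\sum_jm_j$ with
$(m_j)$ admissible. Suppose first that $F=(\sum_j|f_j|^2)^{1/2}$ is integrable and
at most $2^n$. Cauchy--Schwarz, \eqref{key-est} and duality give
\begin{equation}\label{vec}
\Big\|\sum_jT_{m_j}f_j\Big\|_{L^2(\Omega^c)}^2\lesssim(\log n)^{10}\int F.
\end{equation}

Suppose instead that $F=|f|$ is integrable and at most $2^n$. Lemma \ref{heat},
with $u=1+F$ and $\theta=1-\frac1n$, gives
$\sum_j\int|\Delta_jf|^2/(1+\phi_{2^j}*F)\lesssim n\int F$. For $h$ vanishing on
$\Omega$ it follows that
\[
|\langle T_mf,h\rangle|^2\lesssim n\Big(\int F\Big)\sum_j\int|T_{\bar m_j}h|^2
(1+\phi_{2^j}*F).
\]
We have $\int|G|^2\phi_{2^j}*F=\iint\phi(v)|G(y+2^{-j}v)|^2F(y)\,dy\,dv$ for any
$G$, and the symbols $\bar m_j(\xi)e^{2\pi i2^{-j}v\xi}$ have $2$-variation
$O(1+|v|)$. Applying \eqref{key-est} for each $v$, we obtain
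\begin{equation}\label{scal}
\|T_mf\|_{L^2(\Omega^c)}^2\lesssim n(\log n)^{10}\int F.
\end{equation}

Now let $f\in L^2$. For the first inequality of the theorem put $G=|f|$ and
$\kappa=\frac12$. For the second put $G=Sf$ and $\kappa=0$, and write
$T_mf=\sum_jT_{m_j}\Delta_jf$. Split $f$, or the vector $(\Delta_jf)$, according to
the sets $\{G\le2^{n_{i_0}}\}$ and $E_i=\{2^{n_{i-1}}<G\le2^{n_i}\}$, $i>i_0$, where
$n_i=2^i$ and $i_0$ is a large constant. The first piece is handled by Plancherel's
theorem.

Let $g_i$ be the image of the piece on $E_i$, and let
$A_i=\int_{E_i}\Phi_\kappa(G)$, which is comparable to $n_i^\kappa i^8\int_{E_i}G$.
Apply \eqref{scal} or \eqref{vec}, with $n=2n_i$, to this piece multiplied by
$n_i^\kappa i^4$. We obtain a set $\Omega^{(i)}$ with
\[
|\Omega^{(i)}|\lesssim A_i,\qquad
\|g_i\|^2_{L^2(\R\setminus\Omega^{(i)})}\lesssim i^{-2}A_i .
\]
Off $\bigcup_i\Omega^{(i)}$, the square of the $L^2$ norm of $\sum_ig_i$ is
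therefore $O(\sum_iA_i)$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $L^{1,q}(K)$ norm of $g$ is controlled by $|K|$ plus the $\ell^q$ norm of
$(2^i|\{|g|>2^i\}|)_{i\ge0}$. The first claim now follows from Theorem \ref{main},
Minkowski's inequality and the bound
\[
\big\|(2^i\Phi_{1/2}(2^{-i}t))_{i\ge0}\big\|_{\ell^q}\lesssim
t\log^{\frac12+\frac1q}(e+t)(\log\log(e^e+t))^8 .
\]
For $1<p\le\frac32$, integrating in $\alpha$ bounds $\|T_m\|_{p\to p}^p$ by a
multiple of $\int_0^\infty\Phi_{1/2}(t)t^{-p-1}\,dt\lesssim p_*^{3/2}\log^8p_*$.
Duality and interpolation give the other exponents.
\end{proof}

\section{The exceptional set}\label{s-exc}

Fix $F$ and $n$ as in Proposition \ref{key}. Set $L=(\log n)^4$, so that
\begin{equation}\label{decay}
\phi(x)\lesssim n^{-20}|x|^{-3}\qquad(|x|\ge L).
\end{equation}

For $t\ge1$ let $\J_t$ consist of the maximal dyadic intervals on which the average
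of $F$ exceeds $2^{t-1}$. Put $\J_0=\{\R\}$ and $\J=\J_1$. For $t\ge1$ the average
of $F$ on a member of $\J_t$ is at most $2^t$. Also $F\le2^t$ almost everywhere
outside $\bigcup\J_{t+1}$, the family $\J_{n+1}$ is empty, and
\begin{equation}\label{pack}
\sum_{J\in\J}|J|\le\int F,\qquad
\sum_{J'\in\J_t,\ J'\subset J}2^t|J'|\le4|J|\quad(J\in\J,\ t\ge1).
\end{equation}
Let $J_t(y)$ be the member of $\J_t$ containing $y$, with $|J_t(y)|=0$ if there is
none. The \emph{stopping scales} of $y$ are the non-zero numbers $|J_t(y)|$,
$t\ge1$. They form a set $S_y$ with at most $n$ elements. For $U\subset(0,\infty)$
let $Y(U)$ be the union of those $J\in\J$ with $|J|\in U$.

\begin{lemma}\label{count}
There is a set $\Omega_1$ with $|\Omega_1|\lesssim\int F$ and the following
property. Let $z\notin\Omega_1$, let $I$ be an interval containing $z$, and let
$\mathcal U$ be a finite family of disjoint subintervals of $(0,\infty)$. Suppose
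that
\[
\int_{\{y\in I:\ S_y\text{ meets every }U\in\mathcal U\}}F\ge n^{-2}|I|.
\]
Then $\sum_{U\in\mathcal U}M\chi_{Y(U)\cap3I}(z)\lesssim(\log n)^3$.
\end{lemma}

The proof is in the Appendix. Define
\[
\Omega_0=\Omega_1\cup\bigcup_{J\in\J}10LJ,\qquad d(x)=\dist(x,\Omega_0^c),\qquad
\Omega=\Omega_0\cup\Big\{z:\int\frac{d(x)\,dx}{|x-z|^2}>1\Big\}.
\]
By Fubini's theorem the Marcinkiewicz integral here has integral at most
$2|\Omega_0|$ over $\Omega_0^c$. So $|\Omega|\lesssim L\int F$, as required.

Fix $h\in L^2$ vanishing on $\Omega$, and let
$H(x)=\int|h(z)|^2d(x)|x-z|^{-2}\,dz$. Then $\int H\le\|h\|_2^2$. On each $J\in\J$
we have $d\ge4L|J|$, so $H$ is constant there up to a bounded factor. By
\eqref{decay},
\begin{equation}\label{tail0}
\phi_r*|h|^2(x)\lesssim n^{-20}(rd(x))^{-2}H(x)\qquad\text{if }rd(x)\ge L.
\end{equation}

\section{Decomposition of the symbols}\label{s-dec}

Fix an admissible sequence. By mollification and a limiting argument, we may assume
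that finitely many $m_j$ are non-zero and that each is smooth and supported in
$[2^j/3,3\cdot2^j]$. We may also assume that the relevant $j$ lie in one residue
class modulo $7$.

Fix $j$. Let $V(\xi)$ be the square of the $2$-variation of $m_j$ on
$(-\infty,\xi]$. This function is continuous, and
$|m_j(\xi')-m_j(\xi)|^2\le V(\xi')-V(\xi)$ for $\xi<\xi'$. Let $\mu=\mu_j$ be $dV$
plus a large constant times $2^{-j}\chi_{[2^{j-3},2^{j+3}]}\,d\xi$.

For $0\le k\le n$, the maximal dyadic intervals $W$ with $\mu(9W)\le4^{-k}$
partition $\R$, and these partitions become finer as $k$ grows. For two intervals
of the same partition,
\begin{equation}\label{nbr}
3W\cap3W'\ne\emptyset\quad\Longrightarrow\quad\tfrac12\le|W|/|W'|\le2.
\end{equation}
Indeed, if $|W'|\le|W|/4$ then $9\hat W'\subset19W'\subset9W$, contradicting the
maximality of $W'$.

Let $\W_{j,k}$ be the finite set of those intervals of the $k$th partition which
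meet $[2^{j-2},2^{j+2}]$. We call them \emph{tiles of level $k$}; a tile carries
its labels $j,k$. By the choice of $\mu$, tiles have length at most $2^j/100$.
Hence the intervals $3W$ from different $j$ are disjoint, and those of one level
have bounded overlap.

By \eqref{nbr} there is, for each $k$, a partition of unity by bumps $\zeta_W$
supported in $\frac32W$. Put $m^{(k)}=\sum_Wm_j(c_W)\zeta_W$ and $m^{(-1)}=0$. Since
$m_j$ oscillates by at most $2^{-k}$ on $9W$, we have $|m_j-m^{(k)}|\lesssim2^{-k}$.
For the same reason, and by \eqref{nbr},
$\psi_W=2^k\zeta_W\cdot(m_j(c_W)-m^{(k-1)})$ is a bump adapted to $W$. It is
supported in $\frac32W$ and vanishes unless $W$ is a tile. Telescoping gives
\begin{equation}\label{dec}
m_j=\sum_{k=0}^n2^{-k}\sum_{W\in\W_{j,k}}\psi_W+O(2^{-n}\chi_{[2^{j-3},2^{j+3}]}).
\end{equation}

Write $h_W=T_{\psi_W}h$. Let $P_W$ be a multiplier whose symbol is a real bump
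adapted to $W$ and equal to $1$ on $\frac32W$. Each dyadic interval occurs as a
tile at most $n+1$ times, so Lemma \ref{single} and \eqref{tail0} give
\begin{equation}\label{tail}
\sum_{W:\ |W|d(x)\ge L}|W|d(x)\big(|h_W(x)|^2+|P_Wh(x)|^2\big)\lesssim n^{-19}H(x).
\end{equation}

For each positive multiple of $4^{-k}$ less than $\mu(\R)$, choose one point at
which the distribution function of $\mu$ takes that value. Call the resulting set
$\Xi_{j,k}$. An interval $I$ contains at most $1+4^k\mu(I)$ of its points, and at
least one if $\mu(I)>4^{-k}$. By maximality we can thus assign to each
$W\in\W_{j,k}$ a point $\xi_W\in\Xi_{j,k}\cap19W$.

A \emph{string} is a set of tiles in $\W_{j,k}$ with the same point $\xi_W$. It has
$O(1)$ tiles of each length. Since $\W_{j,k}$ is a union of $O(4^k)$ strings, it
has $O(4^k)$ tiles of each length.

\begin{lemma}\label{max}
Let $\gamma$ be a string, and let $G_W\in L^2$ have Fourier support in $2W$ for
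$W\in\gamma$. Define
\[
G^*(x)=\sup_{r>0,\ x'\in\R}(1+r|x-x'|)^{-1}
\Big|\sum_{W\in\gamma,\ |W|\le r}G_W(x')\Big|.
\]
Then $\|G^*\|_2^2\lesssim\sum_W\|G_W\|_2^2$.
\end{lemma}

\begin{proof}
Let $\xi$ be the point of the string. Let $Q_r$ be a smooth multiplier with symbol
equal to $1$ within $20r$ of $\xi$ and to $0$ beyond $40r$. The partial sum equals
$Q_r\sum_WG_W-\sum_{|W|>r}Q_rG_W$. The last sum has $O(1)$ non-zero terms, since
each has $|W|\le80r$ or $\xi\in3W$. As $|Q_rg(x')|\lesssim(1+r|x-x'|)Mg(x)$, we get
$G^*\lesssim M(\sum_WG_W)+\sup_WMG_W$. The claim follows from bounded overlap.
\end{proof}

\section{Proof of \eqref{key-est}}\label{s-proof}

Plancherel's theorem handles the complement of $\bigcup\J$, where $F\le1$. It also
handles the error in \eqref{dec}, because $F\le2^n$. So we assume that $F$ is
supported in $\bigcup\J$, and replace $T_{m_j}h$ by
$\sum_k2^{-k}\sum_{W\in\W_{j,k}}h_W$.

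Let $D=3\lceil\log_2n\rceil$. For $W\in\W_{j,k}$ and $0\le i\le k/D$, let $W^{(i)}$
be the tile in $\W_{j,k-iD}$ containing $W$. For $y\in\bigcup\J$ put
\[
t_y(W)=\max\{t\ge0:\ |J_t(y)|>1/|W|\}.
\]
Then $t_y(W^{(i)})$ is non-decreasing in $i$. We say that $W$ is
\emph{synchronized} with $y$, and write $y\sim W$, if
\[
0=t_y(W^{(0)})<t_y(W^{(1)})<t_y(W^{(2)})<\cdots
\]
as far as the $W^{(i)}$ are defined. At each $y$ we split the sum over tiles into
three parts: the \emph{local} tiles, with $t_y(W)>0$; the \emph{unsynchronized}
tiles with $t_y(W)=0$; and the synchronized tiles.

A \emph{bundle} is a maximal set $\gamma$ of tiles in $\W_{j,k}$ with the same
$\xi_W$ and, if $k\ge D$, the same $W^{(1)}$. For $J\in\J$ we write
\[
h_\gamma=\sum_{W\in\gamma}h_W,\qquad h_\gamma^J=\sum_{W\in\gamma,\ |W|\le1/|J|}h_W .
\]
Let $h_\gamma^*$ be the maximal function of Lemma \ref{max} for $G_W=h_W$. The
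bundle is \emph{active} at $J$ if it contains a tile with $|W|\le1/|J|$ and, when
$k\ge D$, $|W^{(1)}|>1/|J|$.

\subsection{The local tiles}
If $y\in J\in\J$ and $t_y(W)>0$, then $|W|>1/|J|$, so $|W|d(y)\ge L$. For each $j$,
the sum of $4^{-k}(|W|d(y))^{-1}$ over these tiles is $O(n)$. By Cauchy--Schwarz
and \eqref{tail}, the sum over $j$ of the squares of the local parts is $O(H(y))$.
Since $H$ is essentially constant on $J$ and $\int_JF\le2|J|$, the contribution to
\eqref{key-est} is $O(\int H)=O(\|h\|_2^2)$.

\subsection{The unsynchronized tiles}
For such a tile let $i$ be least with $t_y(W^{(i)})=t_y(W^{(i+1)})$, and let $t$ be
this common value. Note that $t=0$ exactly when $i=0$. Let $B_j(y)$ be the part of
the sum with given $k,i,t$. There are $O(n^3)$ such triples and $4^D\ge n^6$, so it
suffices to show that
\begin{equation}\label{unsync}
\sum_j\int|B_j|^2F\lesssim4^{-D}\|h\|_2^2 .
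\end{equation}

Put $k'=k-iD$ and fix $J'\in\J_t$. The function $B_j$ vanishes outside
$\bigcup\J_t$. For $y\in J'$ it involves exactly the tiles $W\in\W_{j,k}$ for which
\begin{itemize}
\item[(a)] $0=t_y(W^{(0)})<\dots<t_y(W^{(i-1)})<t$ and $|W^{(i)}|>1/|J'|$,
\item[(b)] $|W^{(i+1)}|\le1/|J_{t+1}(y)|$.
\end{itemize}
Condition (a) is void if $t=0$. In general it does not depend on the choice of
$y\in J'$, since $J'$ determines $J_1(y),\dots,J_t(y)$.

Let $\varphi$ be a Schwartz function scaled to $J'$, with $|\varphi|\ge1$ on $J'$
and with Fourier support in $|\xi|\le1/(4|J'|)$. If $t=0$, take $\varphi=1$. For
$Z\in\W_{j,k'}$ and $V\in\W_{j,k'-D}$ define
\[
G_Z=\varphi\sum_{W\subset Z\text{ obeying (a)}}h_W,\qquad G_V=\sum_{Z\subset V}G_Z .
\]
These functions have Fourier support in $2Z$ and $2V$ respectively. For $y\in J'$,
\[
|B_j(y)|\le2^{-k}\Big|\sum_{|V|\le1/|J_{t+1}(y)|}G_V(y)\Big|.
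\]

Divide the $V$ into $O(4^{k'-D})$ strings and use Cauchy--Schwarz. If
$y\in J''\in\J_{t+1}$, the sum over a string is at most $2\inf_{J''}G^*$, and
$\int_{J''}F\le2^{t+1}|J''|$. At almost every other point the sum is at most
$G^*(y)$, and $F(y)\le2^t$. Lemma \ref{max} and bounded overlap therefore give
\begin{equation}\label{corona}
\int_{J'}|B_j|^2F\lesssim4^{k'-k-D}\,2^t\sum_Z\|G_Z\|_2^2 .
\end{equation}
If $t=0$, then $k'=k$ and $G_Z=h_Z$, and \eqref{unsync} follows.

Now let $t\ge1$, so that $J'\subset J$ for some $J\in\J$. By (a), $G_Z$ is a sum of
functions $\varphi h_\gamma^J$ over certain bundles inside $Z$ that are active at
$J$. There are $O(4^{k-k'})$ of these, for the following reasons.

First, a point of $\Xi_{j,k}$ belongs to $O(1)$ active bundles, since their
intervals $W^{(1)}$ are disjoint, longer than $1/|J|$, and within $9/|J|$ of the
point. Second, $\xi_W\in9Z$ for all but $O(1)$ tiles $W\subset Z$, and
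$\mu(9Z)\le4^{-k'}$.

We also have $\|\varphi h_\gamma^J\|_2^2\lesssim|J'|\inf_J(h_\gamma^*)^2$. Thus
\eqref{corona} is
\[
\lesssim4^{-D}\,2^t|J'|\sum_{\gamma\subset\W_{j,k}}\inf_J(h_\gamma^*)^2 .
\]
Sum in $J'$ using \eqref{pack}, and then in $J$ and $j$. By Lemma \ref{max} the
result is $O(4^{-D}\sum_j\sum_{W\in\W_{j,k}}\|h_W\|_2^2)$, which gives
\eqref{unsync}.

\subsection{The synchronized tiles: reduction to a square function}
Let $E_\gamma$ be the set of $y$ that are synchronized with some tile of $\gamma$.
If $y\in E_\gamma\cap J$, then $\gamma$ is active at $J$, and its tiles
synchronized with $y$ are exactly those with $|W|\le1/|J|$. The synchronized part
at $y\in J$ is therefore
$\sum_k2^{-k}\sum_{\gamma\subset\W_{j,k}}\chi_{E_\gamma}(y)h_\gamma^J(y)$.

We claim that, for each $j$ and $J$,
\begin{equation}\label{active}
\sum_k4^{-k}\#\{\gamma\subset\W_{j,k}\text{ active at }J\}\lesssim D.
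\end{equation}
Each level $k<D$ contributes $O(1)$. If $k\ge D$, an active bundle has a tile with
$W\subset\omega\subsetneq W^{(1)}$ for some dyadic $\omega$ of length $1/|J|$. This
forces $4^{-k}<\mu(9\hat\omega)\le4^{D-k}$, which leaves at most $D$ values of $k$
for each $\omega$. Given $\omega$ and $k$, the interval $W^{(1)}$ is determined and
$\xi_W\in19\omega$. So there are at most
$1+4^k\mu(19\omega)\le2\cdot4^k\mu(19\omega)$ such bundles. Summing in $\omega$
proves \eqref{active}.

By Cauchy--Schwarz and \eqref{active}, it remains to show that
\begin{equation}\label{sync}
\sum_\gamma\sum_{J\in\J}\int_{E_\gamma\cap J}|h_\gamma^J|^2F
\lesssim(\log n)^9\|h\|_2^2,
\end{equation}
where $\gamma$ runs over all bundles for all $j$ and $k$.

Let $u_\gamma$ be obtained by averaging $F\chi_{E_\gamma}$ over each $J\in\J$. Thus
$0\le u_\gamma\le2$. Let $\xi$ be the point of $\gamma$. For $W\in\gamma$ we have
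$h_W=T_{\psi_W}P_Wh$, so the derivative of $e^{-2\pi i\xi y}h_W(y)$ is
$O(|W|\phi_{|W|}*|P_Wh|(y))$. We use this to move from $y\in J$ to $y'\in J$, and
then restore the tiles with $|W|>1/|J|$. Cauchy--Schwarz gives
\[
|h_\gamma^J(y)|^2\lesssim|h_\gamma(y')|^2+\sum_{W\in\gamma}\phi_{|W|}*|P_Wh|^2(y')
+\sum_{W\in\gamma,\ |W|>1/|J|}|W|d(y')|h_W(y')|^2 .
\]
Average in $y'$ and integrate against $F\chi_{E_\gamma}(y)$. By \eqref{tail}, the
left side of \eqref{sync} is
\[
\lesssim\sum_\gamma\Big(\int|h_\gamma|^2u_\gamma
+\sum_{W\in\gamma}\int|P_Wh|^2\,\phi_{|W|}*u_\gamma\Big)+\|h\|_2^2 .
\]

With $\theta=1-1/\log n$ we next claim that
\[
\int|h_\gamma|^2u_\gamma\lesssim\log n\sum_{W\in\gamma}\int|P_Wh|^2
(\phi_{|W|}*u_\gamma)^\theta .
\]
For the $O(1)$ tiles with $\xi\in3W$ this follows from
$|h_W|^2\lesssim\phi_{|W|}*|P_Wh|^2$. To treat the sum of the others, pair it with
$gu_\gamma$, where $\int|g|^2u_\gamma=1$. Move $T_{\psi_W}$ onto $gu_\gamma$ and
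use Cauchy--Schwarz. After modulating $\xi$ to the origin, Lemma \ref{heat} applies
to $gu_\gamma$ and proves the claim.

Now $a^\theta\lesssim a+n^{-2}$ for $0\le a\lesssim1$, and
$\sum_W\|P_Wh\|_2^2\lesssim n\|h\|_2^2$. By \eqref{tail} we may also discard the
points with $|W|d(x)\ge L$. For $W\in\gamma$ define
\[
v_W=(\phi_{|W|}*u_\gamma)\,\chi_{\{d<L/|W|\}} .
\]

Call $W$ \emph{regular} if the lengths of $W^{(0)},W^{(1)},\dots$ increase
strictly. If $E_\gamma\ne\emptyset$, all the tiles of $\gamma$ are regular. Let
$\mathcal T$ be the set of regular tiles with levels in a fixed residue class
modulo $10D$. There are $O(\log n)$ classes, so \eqref{sync} reduces to
\begin{equation}\label{bessel}
\sum_{W\in\mathcal T}\int|P_Wh|^2v_W\lesssim(\log n)^7\|h\|_2^2 .
\end{equation}

\subsection{The synchronized tiles: counting the overlap}
For $z\notin\Omega_0$ put
\[
w_W(z)=n^{-20}+|W|\int_{\{y:\ |y-z|\le4L/|W|,\ y\sim W\}}F .
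\]
Then
\begin{equation}\label{va}
v_W(x)\lesssim w_W(z)\qquad\text{if }|x-z|\le2L/|W|.
\end{equation}
Indeed, by \eqref{decay}, $v_W(x)$ is controlled by $n^{-20}$ plus $|W|$ times the
integral of $u_\gamma$ over $|y-z|\le3L/|W|$. Any $J\in\J$ meeting this interval
has $|J|<1/|W|$, because $\dist(z,J)\ge4L|J|$. So all points of $E_\gamma\cap J$
are synchronized with $W$.

We claim that, for all $z\notin\Omega_0$ and $\xi\in\R$,
\begin{equation}\label{overlap}
\sum_{W\in\mathcal T,\ \xi\in3W}w_W(z)\lesssim(\log n)^7 .
\end{equation}
Each level has $O(1)$ terms, so the terms less than $2/n$ contribute $O(1)$. Among
the others let $W$ have the highest level, say $k$. Put $A=\lfloor k/D\rfloor$ and
$b_a=1/|W^{(a)}|$ for $0\le a\le A$. Also put $b_{-1}=2b_0$ and $b_{A+1}=0$. The
intervals $U_a=(b_{a+1},b_a]$, $-1\le a\le A$, are disjoint.

If $y\sim W$, then $S_y$ meets each of $U_0,\dots,U_{A-1}$. Let
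$I=[z-4Lb_0,z+4Lb_0]$. Since $w_W(z)\ge2/n$, the hypothesis of Lemma \ref{count}
holds for $I$ and these intervals. The indices $a=-1$ and $a=A$ contribute at most
$1$ each, so
\[
\sum_{a=-1}^AM\chi_{Y(U_a)\cap3I}(z)\lesssim(\log n)^3 .
\]

Any other remaining tile $W'$ has level $k-aD$ for some $a\ge0$. By \eqref{nbr},
$W'$ has the same length as $W^{(a)}$ up to a factor $2$. If $a<A$, the same holds
for $W'^{(1)}$ and $W^{(a+1)}$. So $y\sim W'$ implies that $|J_1(y)|\in U_{a'}$ for
some $|a'-a|\le1$. If also $|y-z|\le4L/|W'|$, then $J_1(y)$ lies within $5L/|W'|$
of $z$, and hence in $3I$. Since $\int_JF\le2|J|$ for $J\in\J$, we conclude that
\[
w_{W'}(z)\lesssim n^{-20}+L\sum_{|a'-a|\le1}M\chi_{Y(U_{a'})\cap3I}(z).
\]
The same bound holds for $W$ itself. Summing in $a$ gives \eqref{overlap}.

\subsection{The synchronized tiles: orthogonality}
For $W,W'\in\mathcal T$ write $W\prec W'$ if $W$ has higher level than $W'$ and
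$2W\cap2W'\ne\emptyset$. Regularity and \eqref{nbr} then give $|W'|\ge2^9|W|$.

Let $R_W(x)$ be the supremum of $\sum_{i=1}^lv_{W_i}(x_i)$ over all $l\ge0$, all
chains $W=W_0\prec\dots\prec W_l$, and all points with $x_0=x$ and
$|x_i-x_{i-1}|<L/|W_{i-1}|$. This function is lower semicontinuous, and
\begin{equation}\label{mono}
R_W(x)\ge R_{W'}(x')+v_{W'}(x')\qquad\text{if }W\prec W',\ |x-x'|<L/|W|.
\end{equation}

Moreover $R_W+v_W\le\Lambda$ for some $\Lambda\lesssim(\log n)^7$. To see this,
shorten a given chain so that its last term $v_{W_l}(x_l)$ is non-zero. Choose
$z\notin\Omega_0$ within $L/|W_l|$ of $x_l$. Since the lengths grow geometrically,
$|x_i-z|\le2L/|W_i|$ and $c_{W_0}\in3W_i$ for all $i$. Now apply \eqref{va} and
\eqref{overlap}.

It follows that $v_W=\int_0^\Lambda\chi_{X_W(\lambda)}\,d\lambda$, where
$X_W(\lambda)=\{R_W\le\lambda<R_W+v_W\}$. Fix $\lambda$ and write
$X_W=X_W(\lambda)$. By \eqref{mono},
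\[
\dist(X_W,X_{W'})\ge L/|W|\qquad\text{whenever }W\prec W'.
\]
By duality, \eqref{bessel} will follow once we show that
\begin{equation}\label{ttstar}
\Big\|\sum_{W\in\mathcal T}P_Wg_W\Big\|_2^2\lesssim\sum_{W\in\mathcal T}\|g_W\|_2^2
\end{equation}
for functions $g_W$ supported in $X_W$.

Expand the square. Pairs of tiles of the same level are acceptable by bounded
overlap. The other non-zero terms are $\langle g_W,P_WP_{W'}g_{W'}\rangle$ with
$W\prec W'$, and their conjugates. Here the symbol of $P_WP_{W'}$ is a bump adapted
to $W$.

Fix $W'$, and write $g=g_{W'}$ and $\tau(x)=\dist(x,X_{W'})$. Apply Lemma
\ref{single} with $p=2-\frac1n$ to the $O(4^n)$ tiles $W\prec W'$ of a given level
and length $r$. The factor $N^{2/p-1}$ is then bounded. If $x\in X_W$, then
$r\tau(x)\ge L$, so \eqref{decay} gives
$\phi_r*|g|^p(x)\lesssim n^{-20}(r\tau(x))^{-2}M(|g|^p)(x)$. Summing over lengths
and levels,
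\[
\sum_{W\prec W'}\|\chi_{X_W}P_WP_{W'}g\|_2^2\lesssim n^{-19}\int M(|g|^p)^{2/p}
\lesssim n^{-18}\|g\|_2^2 .
\]
Each $W$ has $O(n)$ tiles $W'\succ W$. By Cauchy--Schwarz, the cross terms total
$O(n^{-8}\sum_W\|g_W\|_2^2)$. This proves \eqref{ttstar}, and with it Proposition
\ref{key}. \qed

\section{Remarks on the case $s>2$}\label{s-vs}

We now prove Theorem \ref{vs}. The positive half follows from \cite{tw} by
Bourgain's summation argument \cite{bourgain}.

By \cite{crs}, a $V_s$ symbol is a sum $\sum_{k\ge0}m^k$, where on each interval
$\pm[2^j,2^{j+1}]$ the function $m^k$ has $O(2^{ks})$ steps of height $O(2^{-k})$.
So $T_{m^k}$ has norm $O(2^{-k})$ on $L^2$. By the $R_2$ theorem of \cite{tw}, it
has norm $O(2^{k(s/2-1)})$ from $H^1$ to $L^{1,\infty}$. Fix $1<p_0<p$.
Interpolation bounds its $L^{p_0}$ norm by $O(2^{ks(1/p_0-1/p)})$.

For $\alpha<1$, use the $L^{p_0}$ bound when $2^k\le\alpha^{-p/s}$ and the $L^2$
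bound otherwise. This gives $|\{|T_m\chi_E|>\alpha\}|\lesssim\alpha^{-p}|E|$. For
$\alpha\ge1$ the $L^2$ bound alone gives the same estimate. Hence $T_m$ maps
$L^{p,1}$ to $L^{p,\infty}$.

For the negative half, fix a large integer $A$. Define sequences on $\Z$ by
\[
\kappa_k=2^{-k/p}\rho\chi_{[2^k,2^{k+1})},\qquad\kappa=\sum_{k=A,2A,\dots}\kappa_k .
\]
By \eqref{rs}, $\|\hat\kappa_k\|_\infty\lesssim2^{-k/s}$. So $\hat\kappa$ is
H\"older continuous of order $\frac1s$, and $m=\hat\beta\hat\kappa$ is a $V_s$
symbol. Suppose that $T_m$ maps $L^{p,a}$ to $L^{p,b}$. Testing on
$\sum_xf(x)\beta(\cdot-x)$ shows that convolution with $\kappa$ maps $\ell^{p,a}$
to $\ell^{p,b}$. In particular $\kappa\in\ell^{p,b}$, which forces $b=\infty$.

Let $R=2^{AN+2}$ and $f=\sum_{k=A,2A,\dots,NA}f_k$, where
$f_k=2^{k/p}\rho\chi_{2^{k+2}\Z\cap[0,R)}$. Then
$\|f\|_{p,a}\lesssim N^{1/a}R^{1/p}$. For $l>k$ we have
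$\|\kappa_l*f_k\|_2\lesssim2^{(k-l)/s}R^{1/2}$, so these terms together have
$\ell^2$ norm $O(2^{-A/s}NR^{1/2})$.

For $l\le k$ and $x\in[0,R)$, \eqref{mult} shows that $\rho(x)\,\kappa_l*f_k(x)\ge0$.
This quantity equals $1$ if $l=k$ and $x\bmod2^{k+2}\in[2^k,2^{k+1})$. The last
events are independent for different $k$, and each has probability $\frac14$. So
for large $A$ and $N$ we have $|\kappa*f|\ge N/16$ on half of $[0,R)$. Thus
$\|\kappa*f\|_{p,\infty}\gtrsim NR^{1/p}$, which forces $a=1$. \qed

\section{Appendix: proof of Lemma \ref{count}}

Let $\delta=1/(4n^2)$. We attach to each dyadic interval $Q$ a finite partition
$\mathcal P_Q$ of $(0,\infty)$ into intervals, called \emph{cells}. If
$\delta|Q|>\int F$, there is only one cell. Otherwise we begin with the partition
of $\hat Q$. As long as some cell can be cut into two intervals so that
\[
\int_{\{y\in Q:\ S_y\text{ meets both}\}}F\ge\delta|Q|,
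\]
we make such a cut, and call it a \emph{cut at $Q$}.

For each $y$ in the set above, the cut increases by one the number of cells meeting
$S_y$. That number never decreases as we pass to smaller intervals containing $y$,
and never exceeds $n$. So the process stops at each $Q$, and
\begin{equation}\label{cuts}
\sum_{\text{cuts}}|Q|\le n\delta^{-1}\int F=4n^3\int F .
\end{equation}
We put into $\Omega_1$ the set where $\sum_{\text{cuts}}\chi_{5Q}>n^3$. It has
measure $O(\int F)$.

Next consider an interval $Q$ at which a cut occurs and for which $\mathcal P_Q$
has at most $n^3+1$ cells. Number the cells in order, and let $\mathcal V_Q$
consist of the unions of dyadic blocks of consecutive cells. This family has
$O(\log n)$ generations, each made of at most $n^3+1$ disjoint intervals. Set
\[
C_Q=\sum_{V\in\mathcal V_Q}M\chi_{Y(V)\cap5Q}.
\]

Let $p=\log n$ and $r=p'$. Within one generation the sets $Y(V)$ are disjoint, and
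the $\ell^1$ and $\ell^r$ norms in $V$ are comparable. The Fefferman--Stein
inequality \cite{fs} states that $\int(Mg)^rw\lesssim r'\int|g|^rMw$. Also $M$ has
norm $O(p)$ on $L^{(p/r)'}$. By duality, for each generation,
\[
\Big\|\sum_V(M\chi_{Y(V)\cap5Q})^r\Big\|_{p/r}\lesssim p^2|Q|^{r/p}.
\]
Hence $\|C_Q\|_p\lesssim p^3|Q|^{1/p}$. For a large constant $C$, the set
$\{C_Q>Cp^3\}$ then has measure at most $e^{-3p}|Q|=n^{-3}|Q|$. We add all these
sets to $\Omega_1$. By \eqref{cuts} we still have $|\Omega_1|\lesssim\int F$.

Now let $z,I,\mathcal U$ be as in the lemma. We may assume that $\mathcal U$ has at
least two members. Cover $I$ by two dyadic intervals of length in $[|I|,2|I|)$. For
one of them, say $I'$, the points $y\in I'$ such that $S_y$ meets every
$U\in\mathcal U$ carry $F$-mass at least $\delta|I'|$. Also $3I\subset5I'$.

No cell of $\mathcal P_{I'}$ contains two members of $\mathcal U$, since otherwise
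a further cut could be made between them. So each cell meets at most three members.
It also follows that $\mathcal P_{I'}$ has more than one cell. Thus
$\mathcal P_{I'}=\mathcal P_Q$, where $Q\supset I'$ is the smallest interval at
which a cut occurs. Since $z\notin\Omega_1$, and $z\in5Q'$ for every dyadic
$Q'\supset Q$, this partition has at most $n^3+1$ cells.

For each $U\in\mathcal U$, write the union of the cells meeting $U$ as a disjoint
union of members of $\mathcal V_Q$. Each member is used for at most three $U$.
Therefore
\[
\sum_{U\in\mathcal U}M\chi_{Y(U)\cap3I}(z)\le3C_Q(z)\lesssim(\log n)^3. \qed
\]

\begin{thebibliography}{99}

\bibitem{bcdfpv} O. Bakas, V. Ciccone, F. Di Plinio, M. Fraccaroli, I. Parissis,
M. Vitturi, \emph{Singular multipliers on multiscale Zygmund sets},
arXiv:2406.17521.

\bibitem{bcpv} O. Bakas, V. Ciccone, I. Parissis, M. Vitturi, \emph{Endpoint
estimates for higher order Marcinkiewicz multipliers}, Rev. Mat. Iberoam.
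\textbf{41} (2025), 1271--1304.

\bibitem{bp} O. Bakas, I. Parissis, \emph{Endpoint estimates for multiparameter
multipliers of Marcinkiewicz type}, arXiv:2607.21153.

\bibitem{bo} R. Ba\~nuelos, A. Os\c{e}kowski, \emph{Sharp weighted $L^2$
inequalities for square functions}, arXiv:1603.07618.

\bibitem{bourgain} J. Bourgain, \emph{Estimations de certaines fonctions
maximales}, C. R. Acad. Sci. Paris \textbf{301} (1985), 499--502.

\bibitem{cww} S.-Y. A. Chang, J. M. Wilson, T. H. Wolff, \emph{Some weighted norm
inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv.
\textbf{60} (1985), 217--246.

\bibitem{crs} R. R. Coifman, J. L. Rubio de Francia, S. Semmes,
\emph{Multiplicateurs de Fourier de $L^p(\R)$ et estimations quadratiques},
C. R. Acad. Sci. Paris \textbf{306} (1988), 351--354.

\bibitem{fef} C. Fefferman, \emph{Pointwise convergence of Fourier series}, Ann. of
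Math. \textbf{98} (1973), 551--571.

\bibitem{fs} C. Fefferman, E. M. Stein, \emph{Some maximal inequalities}, Amer. J.
Math. \textbf{93} (1971), 107--115.

\bibitem{kl} B. Krause, M. T. Lacey, \emph{Sparse bounds for maximally truncated
oscillatory singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{20}
(2020), 415--435.

\bibitem{krol} S. Kr\'ol, \emph{Marcinkiewicz-type multiplier theorems and
Littlewood--Paley inequalities for partitions with prescribed interval lengths},
arXiv:2612.16886.

\bibitem{rudin} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer.
Math. Soc. \textbf{10} (1959), 855--859.

\bibitem{stw} A. Seeger, T. Tao, J. Wright, \emph{Singular maximal functions and
Radon transforms near $L^1$}, Amer. J. Math. \textbf{126} (2004), 607--647.

\bibitem{tw} T. Tao, J. Wright, \emph{Endpoint multiplier theorems of Marcinkiewicz
type}, Rev. Mat. Iberoam. \textbf{17} (2001), 521--558.

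\bibitem{wilson} M. Wilson, \emph{Weighted Littlewood--Paley Theory and
Exponential-Square Integrability}, Lecture Notes in Math. 1924, Springer, 2008.

\end{thebibliography}
\end{document}
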